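\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[width=460pt,height=650pt]{geometry}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\iii}{\mathtt{i}}
\newcommand{\jjj}{\mathtt{j}}
\newcommand{\uuu}{\mathtt{u}}
\newcommand{\vvv}{\mathtt{v}}
\newcommand{\www}{\mathtt{w}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{A short proof of the full measure theorem\\ for recurrence in shifts of finite type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\mu$ be a Gibbs measure on a topologically mixing shift of finite type. Allen, Baker and B\'ar\'any found conditions on $\psi:\N\to\N$ under which, for $\mu$-almost every sequence and infinitely many $p$, the first $\psi(p)$ digits reappear after $p$ shifts. We give a one-page proof of their theorem that uses only the Gibbs inequality and the first Borel--Cantelli Lemma. Three of their hypotheses turn out to be unnecessary. As an application we settle the critical case that they left open.
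\end{abstract}

\section{Introduction}

By the Poincar\'e Recurrence Theorem, almost every orbit of a map preserving a Borel probability measure on a separable metric space comes back arbitrarily close to its starting point. The quantitative theory, which goes back to Boshernitzan \cite{Bos} and to Barreira and Saussol \cite{BarSau}, asks how close it comes at a given time. For many expanding systems with an Ahlfors regular measure, the answer depends only on whether a volume sum converges; see \cite{BakFar,HLSW} and the survey \cite{Survey}.

Allen, Baker and B\'ar\'any \cite{ABB} showed that Gibbs measures of positive variance behave differently. The measure of a cylinder fluctuates with its centre, and this produces a threshold of iterated logarithm type. Related work includes an iterated logarithm law for recurrence on the circle, due to Dolgopyat, Fayad and Liu \cite[Section 6]{DFL}, and counting results for returns to balls of prescribed measure \cite{HLV,Per,PerRod}.

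The main result of \cite{ABB} is a criterion for full measure, restated below as Theorem~\ref{thm:main}. The original proof is the only one we know. Inside every cylinder it builds a Cantor set of recurrent points, using ergodicity, a stopping time decomposition and exponential decay of correlations, and it concludes with a density lemma. We show that all of these steps can be omitted. Instead of constructing points that return infinitely often, we show that the probability of \emph{missing} a return that is expected to occur is summable. For Bernoulli measures the resulting statement reads as follows; the general version is Theorem~\ref{thm:times}.

\begin{theorem}
Let $\mu$ be the Bernoulli measure on $\{1,\ldots,K\}^{\N}$ with positive weights $q_1,\ldots,q_K$, and let $T_1,T_2,\ldots$ be subsets of $\N$. For $\mu$-almost every $(i_1,i_2,\ldots)$ and all sufficiently large $n$,
\[
\#T_n\cdot q_{i_1}\cdots q_{i_n}\geq n^2\quad\Longrightarrow\quad i_{p+1}\ldots i_{p+n}=i_1\ldots i_n\ \text{ for some }p\in T_n.
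\]
\end{theorem}

Our argument combines two existing ideas. Kontoyiannis \cite{Kon} and Chazottes and Ugalde \cite{ChaUg} used the first Borel--Cantelli Lemma to compare the \emph{first} return time to a cylinder with the reciprocal of its measure. As is pointed out in \cite{ABB}, bounds on first returns do not suffice when the return must take place at prescribed times. The second idea is to discard times until those remaining are well separated, a standard device that also appears in \cite[Lemma 5.2]{ABB}. Our contribution is the observation that the second idea extends the first to arbitrary sets of times, and that this extension gives the main theorem of \cite{ABB} at once. No result of \cite{ABB} is used in our proofs.

\medskip
\noindent\textbf{Notation.} We take $\N=\{1,2,\ldots\}$ and write $\#T\in\{0,1,\ldots,\infty\}$ for the cardinality of $T$. For positive sequences, $a_n\gg b_n$ means that $\liminf a_n/b_n>0$.

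\section{Background and statement of results}

\subsection{Background on Thermodynamic Formalism}

Let $K\geq2$ and let $A$ be a $K\times K$ zero-one matrix, some power of which has only positive entries. A word or sequence over $\{1,\ldots,K\}$ is \emph{admissible} if $A_{ab}=1$ whenever the digit $b$ directly follows the digit $a$. We write $\Sigma_A$ for the set of admissible sequences, $\Sigma_{A,n}$ for the set of admissible words of length $n$, and $\sigma$ for the left shift. Fix $M\in\N$ such that $A^{M+1}$ has only positive entries. Then for any admissible words $\uuu$ and $\www$ there is a word $\vvv$ of length $M$ such that $\uuu\vvv\www$ is admissible.

The cylinder $[\www]$ consists of the sequences in $\Sigma_A$ with prefix $\www$, and its \emph{length} is the length $|\www|$ of $\www$. The prefix of $\iii$ of length $n$ is denoted by $\iii|_1^n$. We put $d(\iii,\jjj)=K^{-m}$, where $m$ is the length of the longest common prefix of $\iii$ and $\jjj$. Thus
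\[
d(\sigma^p\iii,\iii)\leq K^{-n}\quad\Longleftrightarrow\quad\sigma^p\iii\in[\iii|_1^n].
\]

Let $f:\Sigma_A\to\R$ be H\"older continuous with pressure $P(f)$, and set $S_n=\sum_{k=0}^{n-1}(f\circ\sigma^k-P(f))$. The \emph{Gibbs measure} of $f$ is the unique $\sigma$-invariant probability measure $\mu$ for which there is a constant $C>1$ with
\begin{equation}\label{eq:Gibbs}
C^{-1}e^{S_n(\iii)}\leq\mu([\iii|_1^n])\leq Ce^{S_n(\iii)}\qquad\text{for all }\iii\in\Sigma_A,\ n\in\N;
\end{equation}
see \cite[Chapter 1]{Bowen}. Its entropy and variance are
\[
h_\mu=P(f)-\int f\,d\mu>0\qquad\text{and}\qquad\rho_\mu=\lim_{n\to\infty}\frac1n\int(S_n+h_\mu n)^2\,d\mu.
\]
We have $\rho_\mu>0$ exactly when $f$ is not cohomologous to a constant \cite[Chapter 4]{PP}.

\subsection{Statement of results}

For $\psi:\N\to\N$, write $\psi^{-1}(n)=\{p\in\N:\psi(p)=n\}$ and
\[
R_\psi=\{\iii\in\Sigma_A:d(\sigma^p\iii,\iii)\leq K^{-\psi(p)}\text{ for infinitely many }p\in\N\}.
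\]
Our aim is to prove the following theorem. It is \cite[Theorem 2.2]{ABB} without the hypotheses that $\psi(n)\leq n$ for large $n$, that $\psi(n)\to\infty$, and that $g(n)/g(n+1)\to1$.

\begin{theorem}\label{thm:main}
Let $\mu$ be the Gibbs measure of a H\"older continuous $f$ that is not cohomologous to a constant. Consider $\psi:\N\to\N$, $g:\N\to[1,\infty)$ and positive integers $n_1<n_2<\cdots$ such that
\begin{equation}\label{eq:cond1}
\limsup_{k\to\infty}\frac{\log\mu([\iii|_1^{n_k}])+h_\mu n_k}{\sqrt{2\rho_\mu n_k}\,g(n_k)}>1\qquad\text{for $\mu$-almost every }\iii
\end{equation}
and
\begin{equation}\label{eq:cond2}
\lim_{k\to\infty}\#\psi^{-1}(n_k)\,e^{-h_\mu n_k+\sqrt{2\rho_\mu n_k}\,g(n_k)}=\infty.
\end{equation}
Then for $\mu$-almost every $\iii$ there are infinitely many $k$ such that $d(\sigma^p\iii,\iii)\leq K^{-n_k}$ for some $p\in\psi^{-1}(n_k)$. In particular, $\mu(R_\psi)=1$.
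\end{theorem}

We deduce this from a statement that involves neither entropy nor variance.

\begin{theorem}\label{thm:times}
Let $\mu$ be the Gibbs measure of a H\"older continuous $f$, and let $T_1,T_2,\ldots$ be subsets of $\N$. For $\mu$-almost every $\iii$ and all sufficiently large $n$ (depending on $\iii$),
\[
\#T_n\cdot\mu([\iii|_1^n])\geq n^2\quad\Longrightarrow\quad\sigma^p\iii\in[\iii|_1^n]\ \text{ for some }p\in T_n.
\]
\end{theorem}

Since Theorem~\ref{thm:times} loses only a polynomial factor, it also reaches the critical case. Part (a) below answers the question raised after \cite[Corollary 2.3]{ABB}. Part (b) recovers the threshold of \cite[Theorem 2.4]{ABB} and decides the endpoint $a=1$, which is not covered there.

\begin{theorem}\label{thm:critical}
Let $\mu$ be as in Theorem~\ref{thm:main}.
\begin{enumerate}
\item[(a)] If $\psi:\N\to\N$ satisfies $\#\psi^{-1}(n)\gg e^{h_\mu n-\sqrt{2\rho_\mu n\log\log n}}$, then $\mu(R_\psi)=1$.
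\item[(b)] Let $a\in\R$ and suppose that, for all large $p$,
\[
\psi(p)=\left\lfloor\frac{\log p}{h_\mu}+\frac{a}{h_\mu^{3/2}}\sqrt{2\rho_\mu\log p\,\log\log\log p}\right\rfloor.
\]
Then $\mu(R_\psi)=1$ if $a\leq1$, and $\mu(R_\psi)=0$ if $a>1$.
\end{enumerate}
\end{theorem}

Section~\ref{sec:tools} lists the facts we quote from probability theory. Section~\ref{sec:proof} contains the whole proof of Theorems~\ref{thm:main} and~\ref{thm:times}. Theorem~\ref{thm:critical} is proved in Section~\ref{sec:critical}.

\section{Probabilistic tools}\label{sec:tools}

Theorems~\ref{thm:main} and~\ref{thm:times} need only the following.

\begin{lemma}[First Borel--Cantelli Lemma]\label{lem:BC}
If $\sum_n\mu(B_n)<\infty$, then $\mu$-almost every point lies in only finitely many of the sets $B_n$.
\end{lemma}

The next two results are used only in Section~\ref{sec:critical}. The first is due to Denker and Philipp \cite{DenPhi} (see also \cite{FMT}). For the second see \cite[Sections 1.8 and 4.12]{ItoMcK}.

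\begin{theorem}[Almost Sure Invariance Principle]\label{thm:ASIP}
Let $\mu$ be as in Theorem~\ref{thm:main}. There are $\lambda>0$ and a probability space carrying a standard Brownian motion $W$ and a sequence $(Y_n)$, with the same joint law as $(S_n+h_\mu n)$ has under $\mu$, such that $Y_n=\sqrt{\rho_\mu}\,W(n)+O(n^{1/2-\lambda})$ almost surely.
\end{theorem}

\begin{theorem}[Kolmogorov's Test]\label{thm:test}
Let $\varphi(t)$ be positive, continuous and increasing for large $t$. The probability that $W(t)>\sqrt t\,\varphi(t)$ for arbitrarily large $t$ is $0$ if $\int^\infty t^{-1}\varphi(t)e^{-\varphi(t)^2/2}\,dt$ converges, and is $1$ if it diverges.
\end{theorem}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:times}}\label{sec:proof}

\noindent\textbf{Part 1. The chance of a visit after a gap.}

Put $c=C^{-3}e^{-M\|f-P(f)\|_\infty}\in(0,1)$.

\begin{lemma}\label{lem:gap}
If $U$ is a union of cylinders of length $m\geq1$, $\www$ is an admissible word and $p\geq m+M$, then
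\[
\mu(U\cap\sigma^{-p}[\www])\geq c\,\mu(U)\,\mu([\www]).
\]
\end{lemma}

\begin{proof}
The set $U$ is a disjoint union of cylinders of length $p-M$, so we may assume that $U=[\uuu]$ with $|\uuu|=p-M$. Choose $\vvv$ of length $M$ with $\uuu\vvv\www$ admissible, and take any $\iii\in[\uuu\vvv\www]$. Since $[\uuu\vvv\www]\subseteq U\cap\sigma^{-p}[\www]$, three applications of \eqref{eq:Gibbs} give
\[
\mu(U\cap\sigma^{-p}[\www])\geq C^{-1}e^{S_{|\uuu|}(\iii)}\,e^{S_M(\sigma^{|\uuu|}\iii)}\,e^{S_{|\www|}(\sigma^p\iii)}\geq c\,\mu([\uuu])\,\mu([\www]).\qedhere
\]
\end{proof}

\noindent\textbf{Part 2. Proof of Theorem \ref{thm:times}.}

Let $B_n$ be the set of $\iii$ for which the implication in Theorem~\ref{thm:times} fails at $n$. Fix $\www\in\Sigma_{A,n}$ with $\#T_n\cdot\mu([\www])\geq n^2$; no other cylinder of length $n$ meets $B_n$. Put
\[
r=\left\lfloor\frac{n^2}{(n+M)\,\mu([\www])}\right\rfloor,
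\]
so that
\[
r(n+M)\leq\#T_n\qquad\text{and}\qquad r\mu([\www])\geq\frac{n^2}{n+M}-1\geq n-M-1.
\]
Let $p_0=0$, and for $1\leq j\leq r$ let $p_j$ be the $j(n+M)$-th smallest element of $T_n$. Then $p_j\geq p_{j-1}+n+M$. Define
\[
U_0=[\www],\qquad U_j=U_{j-1}\setminus\sigma^{-p_j}[\www]\quad(1\leq j\leq r).
\]
As $U_{j-1}$ is a union of cylinders of length $p_{j-1}+n$, Lemma~\ref{lem:gap} gives $\mu(U_j)\leq(1-c\mu([\www]))\,\mu(U_{j-1})$. Since $B_n\cap[\www]\subseteq U_r$, it follows that
\[
\mu(B_n\cap[\www])\leq\big(1-c\mu([\www])\big)^r\mu([\www])\leq e^{-cr\mu([\www])}\mu([\www])\leq e^{-c(n-M-1)}\mu([\www]).
\]
Summing over $\www$ yields $\mu(B_n)\leq e^{-c(n-M-1)}$. By Lemma~\ref{lem:BC}, almost every $\iii$ lies in only finitely many $B_n$. \qed

\medskip
\noindent\textbf{Part 3. Proof of Theorem \ref{thm:main}.}

Almost every $\iii$ satisfies both \eqref{eq:cond1} and the conclusion of Theorem~\ref{thm:times} with $T_n=\psi^{-1}(n)$. Fix such an $\iii$. There is $\varepsilon=\varepsilon(\iii)>0$ such that the quotient in \eqref{eq:cond1} exceeds $1+\varepsilon$ for infinitely many $k$. For all sufficiently large such $k$, we obtain from \eqref{eq:cond2}, $g\geq1$ and $\rho_\mu>0$ that
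\[
\#\psi^{-1}(n_k)\,\mu([\iii|_1^{n_k}])\geq\#\psi^{-1}(n_k)\,e^{-h_\mu n_k+(1+\varepsilon)\sqrt{2\rho_\mu n_k}\,g(n_k)}\geq e^{\varepsilon\sqrt{2\rho_\mu n_k}}\geq n_k^2.
\]
Hence, for infinitely many $k$, some $p\in\psi^{-1}(n_k)$ satisfies $d(\sigma^p\iii,\iii)\leq K^{-n_k}$. The sets $\psi^{-1}(n_k)$ are disjoint, so these times $p$ are distinct and $\iii\in R_\psi$. \qed

\section{Application to the critical threshold}\label{sec:critical}

In this section $\mu$ is as in Theorem~\ref{thm:main}, and we abbreviate
\[
I_n(\iii)=\log\mu([\iii|_1^n])+h_\mu n,\qquad L(t)=\sqrt{2\rho_\mu t\log\log t},\qquad\ell(t)=\sqrt{\rho_\mu t/\log\log t}.
\]
The following refinement of the Law of the Iterated Logarithm is a standard consequence of the invariance principle, which Kontoyiannis \cite{Kon} used in a similar way for first return times.

\begin{lemma}\label{lem:LIL}
For $\mu$-almost every $\iii$ we have $\limsup_n I_n(\iii)/L(n)\leq1$, and $I_n(\iii)\geq L(n)+\ell(n)/2$ for infinitely many $n$.
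\end{lemma}

\begin{proof}
By \eqref{eq:Gibbs}, $I_n$ differs from $S_n+h_\mu n$ by at most $\log C$. Moreover $n^{1/2-\lambda}=o(\ell(n))$. So by Theorem~\ref{thm:ASIP} it suffices to prove both assertions for $\sqrt{\rho_\mu}\,W(n)$, with $2\ell(n)/3$ in place of $\ell(n)/2$.

The first follows from Theorem~\ref{thm:test} with $\varphi(t)=(1+\varepsilon)\sqrt{2\log\log t}$, since the integral converges for every $\varepsilon>0$. For the second take $\varphi(t)=\sqrt{2\log\log t}+1/\sqrt{\log\log t}$, which is eventually increasing. Here $\varphi(t)^2/2=\log\log t+O(1)$, so the integral diverges. Thus, almost surely, $\sqrt{\rho_\mu}\,W(t)>L(t)+\ell(t)$ for arbitrarily large $t$. By the reflection principle,
\[
\mathbb{P}\Big(\sup_{n\leq t\leq n+1}(W(t)-W(n))>\log n\Big)\leq e^{-(\log n)^2/2},
\]
which is summable. Since $L+\ell$ is eventually increasing and $\log n=o(\ell(n))$, the second assertion follows from Lemma~\ref{lem:BC} on taking $n=\lfloor t\rfloor$.
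\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:critical}]
Suppose first that
\begin{equation}\label{eq:enough}
\log\#\psi^{-1}(n)\geq h_\mu n-L(n)-o(\ell(n)).
\end{equation}
By Lemma~\ref{lem:LIL}, for almost every $\iii$ there are infinitely many $n$ with
\[
\#\psi^{-1}(n)\,\mu([\iii|_1^n])\geq e^{\ell(n)/3}\geq n^2.
\]
Theorem~\ref{thm:times} with $T_n=\psi^{-1}(n)$ then gives $\mu(R_\psi)=1$. This proves (a).

In (b) we have $\psi(p)=\lfloor F(\log p)\rfloor$ for large $p$, where
\[
h_\mu F(s)=s+a\sqrt{2\rho_\mu(s/h_\mu)\log\log s}.
\]
Note that $F'(s)\to1/h_\mu$. For large $n$ let $s_n$ be the solution of $F(s_n)=n$. Then $s_{n+1}-s_n\to h_\mu$ and $\psi^{-1}(n)=\N\cap[e^{s_n},e^{s_{n+1}})$, so $\log\#\psi^{-1}(n)=s_n+O(1)$. The equation $F(s_n)=n$ shows that $s_n=h_\mu n+O(L(n))$. Substituting this under the square root gives $s_n=h_\mu n-aL(n)(1+O(1/\log n))$, and therefore
\begin{equation}\label{eq:count}
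\log\#\psi^{-1}(n)=h_\mu n-aL(n)+o(\ell(n)).
\end{equation}
If $a\leq1$, then \eqref{eq:enough} holds and $\mu(R_\psi)=1$.

For $a>1$ we use the first moment argument of \cite[Section 4]{ABB}. By \eqref{eq:count} and Lemma~\ref{lem:LIL}, almost every $\iii$ satisfies
\begin{equation}\label{eq:few}
\#\psi^{-1}(n)\,\mu([\iii|_1^n])\leq n^{-2}
\end{equation}
for all large $n$. By \eqref{eq:Gibbs}, $\mu([\uuu\www])\leq C^3\mu([\uuu])\mu([\www])$ whenever $\uuu\www$ is admissible. Summing over the words $\uuu$ of length $p$ that begin with $\www$ gives
\[
\mu([\www]\cap\sigma^{-p}[\www])\leq C^3\mu([\www])^2\qquad\text{for }p\geq|\www|.
\]
For large $n$, every $p\in\psi^{-1}(n)$ is at least $n$. Hence the set of $\iii$ that satisfy \eqref{eq:few} and have $\sigma^p\iii\in[\iii|_1^n]$ for some $p\in\psi^{-1}(n)$ has measure at most $C^3n^{-2}$. By Lemma~\ref{lem:BC}, almost every $\iii$ has such a return for only finitely many $n$. Each $\psi^{-1}(n)$ is finite, so $\mu(R_\psi)=0$.
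\end{proof}

\begin{thebibliography}{99}

\bibitem{ABB} D. Allen, S. Baker and B. B\'ar\'any, \emph{Recurrence rates for shifts of finite type}, Adv. Math. 460 (2025). Our numbering follows arXiv:2209.01919v1.

\bibitem{BakFar} S. Baker and M. Farmer, \emph{Quantitative recurrence properties for self-conformal sets}, Proc. Amer. Math. Soc. 149 (2021), 1127--1138.

\bibitem{BarSau} L. Barreira and B. Saussol, \emph{Hausdorff dimension of measures via Poincar\'e recurrence}, Comm. Math. Phys. 219 (2001), 443--463.

\bibitem{Bos} M. Boshernitzan, \emph{Quantitative recurrence results}, Invent. Math. 113 (1993), 617--631.

\bibitem{Bowen} R. Bowen, \emph{Equilibrium States and the Ergodic Theory of Anosov Diffeomorphisms}, Lecture Notes in Mathematics 470, Springer, 1975.

\bibitem{ChaUg} J.-R. Chazottes and E. Ugalde, \emph{Entropy estimation and fluctuations of hitting and recurrence times for Gibbsian sources}, Discrete Contin. Dyn. Syst. Ser. B 5 (2005), 565--586.

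\bibitem{DenPhi} M. Denker and W. Philipp, \emph{Approximation by Brownian motion for Gibbs measures and flows under a function}, Ergodic Theory Dynam. Systems 4 (1984), 541--552.

\bibitem{DFL} D. Dolgopyat, B. Fayad and S. Liu, \emph{Multiple Borel Cantelli Lemma in dynamics and MultiLog law for recurrence}, arXiv:2103.08382.

\bibitem{FMT} M. Field, I. Melbourne and A. T\"or\"ok, \emph{Decay of correlations, central limit theorems and approximation by Brownian motion for compact Lie group extensions}, Ergodic Theory Dynam. Systems 23 (2003), 87--110.

\bibitem{Survey} Y. He, B. Li and S. Velani, \emph{Shrinking targets versus recurrence: a brief survey}, arXiv:2511.02377.

\bibitem{HLV} J. Huang, B. Li and S. Velani, \emph{Exponential mixing for Gibbs measures on self-conformal sets and applications}, arXiv:2504.00632.

\bibitem{HLSW} M. Hussain, B. Li, D. Simmons and B. Wang, \emph{Dynamical Borel--Cantelli lemma for recurrence theory}, arXiv:2009.03515.

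\bibitem{ItoMcK} K. It\^o and H. P. McKean, \emph{Diffusion Processes and their Sample Paths}, Springer, 1965.

\bibitem{Kon} I. Kontoyiannis, \emph{Asymptotic recurrence and waiting times for stationary processes}, J. Theoret. Probab. 11 (1998), 795--811.

\bibitem{PP} W. Parry and M. Pollicott, \emph{Zeta functions and the periodic orbit structure of hyperbolic dynamics}, Ast\'erisque 187--188 (1990).

\bibitem{Per} T. Persson, \emph{A strong Borel--Cantelli lemma for recurrence}, arXiv:2202.07344.

\bibitem{PerRod} T. Persson and A. Rodriguez Sponheimer, \emph{Strong Borel--Cantelli lemmas for recurrence}, arXiv:2502.04272.

\end{thebibliography}

\end{document}
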